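\documentclass[12pt,leqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{condi}[equation]{Condition}
\newtheorem{rema}[equation]{Remark}

\def\F{\mathbb{F}}
\def\Ft{\F^\times}
\def\sss{\mathbf{s}}
\def\BBB{\mathcal{B}}\def\LLL{\mathcal{L}}\def\MMM{\mathcal{M}}
\def\PPP{\mathcal{P}}\def\QQQ{\mathcal{Q}}\def\RRR{\mathcal{R}}
\def\TTT{{\mathcal{T}}}
\def\Id{\mathrm{Id}}\def\Aut{\mathrm{Aut}}\def\GL{\mathrm{GL}}
\def\Res{\mathrm{Res}}\def\IBr{\mathrm{IBr}}
\def\Ce#1{\mathrm{C}_{#1}}
\def\No#1{\mathrm{N}_{#1}}
\def\Ze#1{\mathrm{Z}(#1)}
\def\inn{\subseteq}\def\tr{\trianglelefteq}\def\te{\otimes}

\title[Sp\"ath's condition and character triples]{A remark on Sp\"ath's condition and isomorphisms of modular character triples.}
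\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabanes proved that Sp\"ath's cohomological condition on a pair of irreducible representations forces two modular character triples to be isomorphic. This is a key step in reducing Alperin's weight conjecture to simple groups. We give a short proof of his theorem, based on Schur's lemma. The projective representations supplied by the condition are used as they stand, which removes the rescalings and cocycle comparisons of the earlier arguments.
\end{abstract}

\maketitle

\section*{Introduction}

The reductions to simple groups of McKay's conjecture, by Isaacs-Malle-Navarro, and of Alperin's weight conjecture [Al], by Navarro-Tiep, meet the same difficulty (see [IMN]~13.1, [NvTi]~3.2). A hypothesis on a perfect group and its automorphisms has to be turned into information on any finite group in which it is normal. Sp\"ath expressed the cohomological part of that hypothesis by asking that two projective representations $\PPP$, $\QQQ$ of groups of automorphisms have the same cocycle (see [S1], [S2]).

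Building on her work, Cabanes deduced from this condition an isomorphism of modular character triples $(XH,X,\chi)$ and $(H,Y,\psi)$, where $Y=X\cap H$. This is the main theorem of [Ca], stated below as Theorem~\ref{MainT}. Our purpose is to give it a simpler proof.

The proof in [Ca] spends most of its length replacing $\PPP$ and $\QQQ$ with projective representations whose cocycles come from $XH/X\cong H/Y$. It chooses a section modulo the centralizer of $X$, a scalar function on that centralizer, and a transversal of $Y$ in $H$. It then rescales both representations twice, comparing the cocycles each time, and concludes by quoting the Clifford theory of projective representations. In later work the passage from one overgroup of $X$ to another is handled by Sp\"ath's butterfly theorem (see [S3]~5.3 and [Nv2]~10.18 for ordinary characters), after which [SV]~3.1 provides the isomorphism of triples. The proof of the butterfly theorem again builds new projective representations from a transversal and a function on the centralizer. Marcus-Minu\c{t}\u{a} [MM] have a version for group graded Morita equivalences.

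We show that this preparation can be skipped. Let $\alpha$ be the common cocycle of $\PPP$ and $\QQQ$, seen on $H$. On $Y$, a single scalar function $\lambda$ turns both of them into the given linear representations. On each side, the modules to be compared are then given by the formula $\PPP\te\TTT$, resp. $\QQQ\te\TTT$, where $\TTT$ runs over the projective representations \emph{of $H$ itself} that have cocycle $\alpha^{-1}$ and are equal to $\lambda$ on $Y$. This takes a few lines to check (Lemma~\ref{Tens}), and the theorem follows because the same $\TTT$ occur on both sides.

Factoring a representation as a tensor product by Schur's lemma is Clifford's idea [Cl], and exchanging one factor is how the isomorphisms of [NvS]~\S 3 and [SV]~3.1 are defined. The short argument for (\ref{Conj}) below is essentially that of [Ca]~Lemma~2.6, which follows [S2]. Our contribution is to let the second factor live on $H$, with prescribed scalars on $Y$, rather than on $H/Y$. Besides Schur's lemma, we only quote the two basic facts (C1) and (C2) of \S 1.2. The last section, which is not needed for the theorem, shows that the same formulas give the further compatibilities considered in [SV].

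\section{Notations and classical facts.}

\noindent\textbf{1.1. Groups.}
Subscripts denote stabilizers, and ${}^gx=gxg^{-1}$. Let $K=XJ$ be a group, where $X\tr K$ and $J$ is a subgroup. Two group morphisms $\rho\colon X\to\Gamma$ and $\rho'\colon J\to\Gamma$ have a common extension to a morphism $K\to\Gamma$ if and only if they agree on $X\cap J$ and
$$\rho'(h)\rho(x)=\rho({}^hx)\rho'(h)\qquad(x\in X,\ h\in J).$$
Indeed, the first requirement makes $xh\mapsto\rho(x)\rho'(h)$ well defined, and the second makes it multiplicative.

\medskip

\noindent\textbf{1.2. Modules.} (See [NgTs]~\S 3.3, [Nv1]~\S 8.)
Throughout, $\F$ is an algebraically closed field of arbitrary characteristic. Vector spaces are finite-dimensional over $\F$, and $\te=\te_\F$. For a finite group $K$, we write $\IBr(K)$ for the set of isomorphism types of simple $\F K$-modules. If $X\tr K$ and $\chi\in\IBr(X)$, then $\IBr(K|\chi)$ consists of those whose restriction to $X$ has a submodule of type $\chi$.

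Let $V$ be a module affording $\chi$. For a vector space $U$, let $X$ act on $V\te U$ through the first factor. By Schur's lemma, the $\F X$-morphisms $V\te U\to V\te U'$ are the maps $\Id_V\te f$ with $f\colon U\to U'$ linear. Every submodule of the semisimple module $V\te U$ is the image of an endomorphism, so it is $V\te U_0$ for a subspace $U_0\inn U$.

We use Clifford's restriction theorem and the Clifford correspondence in the following form.

\smallskip

(C1) If $K_\chi=K$, any module affording an element of $\IBr(K|\chi)$ is isomorphic, as an $\F X$-module, to some $V\te U$.

(C2) Induction is a bijection $\IBr(K_\chi|\chi)\to\IBr(K|\chi)$.

\medskip

\noindent\textbf{1.3. Projective representations.}
By a projective representation of $K$ with cocycle $\alpha\colon K\times K\to\Ft$, we mean a map $\PPP\colon K\to\GL(V)$ satisfying $\PPP(1)=\Id_V$ and $\PPP(g)\PPP(g')=\alpha(g,g')\PPP(gg')$ for all $g,g'\in K$.

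\medskip

\noindent\textbf{1.4. Character triples.} (See [Nv1]~8.25, also recalled in [FLZ]~\S 3.1.)
A modular character triple $(K,X,\chi)$ consists of finite groups $X\tr K$ and a $K$-invariant $\chi\in\IBr(X)$. For a module $E$, let $[E]$ be the formal sum of its composition factors, which carries the same information as its Brauer character. These sums are restricted and multiplied by restricting and tensoring modules.

Let $(XH,X,\chi)$ and $(H,Y,\psi)$ be two such triples with $X\cap H=Y$. The groups between $X$ and $XH$ are the $XJ$ for subgroups $Y\inn J\inn H$, and we identify $XJ/X$ with $J/Y$. An isomorphism of the triples, relative to this identification, is a family of bijections
$$\sigma_J\colon\IBr(XJ|\chi)\to\IBr(J|\psi)\qquad(Y\inn J\inn H)$$
whose additive extensions satisfy
$$\sigma_I(\Res^{XJ}_{XI}\theta)=\Res^J_I\sigma_J(\theta)\quad\text{and}\quad\sigma_J(\theta\beta)=\sigma_J(\theta)\beta$$
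for all subgroups $Y\inn I\inn J$, all $\theta\in\IBr(XJ|\chi)$ and all $\beta\in\IBr(J/Y)$.

\section{Sp\"ath's condition and the exchange of tensor factors.}

Here is the condition of [S1]~2.8, in the form given in [Ca]~2.1. It concerns finite groups $\Ze X\inn Y\inn X$ and a pair $(\chi,\psi)\in\IBr(X)\times\IBr(Y)$. We view $X/\Ze X$ inside $\Aut(X)$.

\begin{condi}\label{Coho}
There exist a set-theoretic section $\sss\colon X/\Ze X\to X$ with $\sss(1)=1$, linear representations $\LLL$, $\MMM$ affording $\chi$, $\psi$, and projective representations $\PPP$ of $\Aut(X)_\chi$ and $\QQQ$ of $\Aut(X)_{Y,\psi}$, such that

(i) $\PPP=\LLL\circ\sss$ on $X/\Ze X$ and $\QQQ=\MMM\circ\sss$ on $Y/\Ze X$,

(ii) the cocycles of $\PPP$ and $\QQQ$ agree on $\Aut(X)_{Y,\psi,\chi}$.
\end{condi}

\begin{theo}[{[Ca]~Theorem~2.5}]\label{MainT}
Consider finite groups $Z=\Ze X\inn Y\inn X\tr G$, and suppose that $\chi\in\IBr(X)$ and $\psi\in\IBr(Y)$ lie over the same $\nu\in\IBr(Z)$. Put $X'=[X,X]$, $Y'=Y\cap X'$ and $Z'=Z\cap X'$. Suppose that

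{\rm (i)} $X=X'Z$ and $Z\inn\Ze G$,

{\rm (ii)} $\No X(Y)_\psi=Y$, $\No G(Y)_\chi=\No G(Y)_\psi$ and $G_\chi=X\,\No G(Y)_\psi$,

{\rm (iii)} Condition~\ref{Coho} holds for the groups $Z'\inn Y'\inn X'$ and the pair formed by $\chi'=\Res^X_{X'}\chi$ and $\psi'=\Res^Y_{Y'}\psi$.

\smallskip

Then there is an isomorphism of modular character triples between $(G_\chi,X,\chi)$ and $(\No G(Y)_\psi,Y,\psi)$, and
$$|\IBr(G|\chi)|=|\IBr(\No G(Y)|\psi)|.$$
\end{theo}

Hypothesis (iii) makes sense because (i) gives $Z'=\Ze{X'}$ and $Y=Y'Z$, so that $\chi'$ and $\psi'$ are irreducible.

\begin{proof}[Proof of Theorem~\ref{MainT}]
Put $H=\No G(Y)_\psi$, so that $G_\chi=XH$ and $X\cap H=Y$. Take $\sss$, $\LLL$, $\MMM$, $\PPP$, $\QQQ$ as provided by (iii). Since $\LLL$ and $\MMM$ afford the restrictions of $\chi$ and $\psi$, they extend to representations $\LLL\colon X\to\GL(V)$ and $\MMM\colon Y\to\GL(W)$ affording $\chi$ and $\psi$. In both, $Z$ acts by the scalars $\nu$.

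Let $\bar g\in\Aut(X')$ denote conjugation by $g\in G$. The morphism $g\mapsto\bar g$ sends $G_\chi$ into $\Aut(X')_{\chi'}$ and $H$ into $\Aut(X')_{Y',\psi',\chi'}$. Through it, we regard $\PPP$ and $\QQQ$ as projective representations of $G_\chi$ and $H$ respectively. They have the same cocycle $\alpha$ on $H$. This morphism also maps $X$ onto $X'/Z'$ with kernel $Z$, and $Y$ onto $Y'/Z'$. So we may set $\lambda(x)=\nu(x\,\sss(\bar x)^{-1})$ for $x\in X$, and Condition~\ref{Coho}.(i) becomes
\begin{equation}\label{Scal}
\LLL(x)=\lambda(x)\PPP(x),\qquad\MMM(y)=\lambda(y)\QQQ(y)\qquad(x\in X,\ y\in Y).
\end{equation}

We claim that, for $h\in H$, $x\in X$ and $y\in Y$,
\begin{equation}\label{Conj}
\PPP(h)\LLL(x)=\LLL({}^hx)\PPP(h),\qquad\QQQ(h)\MMM(y)=\MMM({}^hy)\QQQ(h).
\end{equation}
The values at $x$ of the group morphisms $x\mapsto\PPP(h)\LLL(x)\PPP(h)^{-1}$ and $x\mapsto\LLL({}^hx)$ are both scalar multiples of $\PPP({}^hx)$, so these morphisms agree on commutators. They also agree on $Z$, since $h$ fixes $\chi$ and therefore $\nu$. As $X=X'Z$, the first equality follows. When $x=y$, each of the two equalities is equivalent by (\ref{Scal}) to $\lambda(y)\alpha(h,y)=\lambda({}^hy)\alpha({}^hy,h)$. So the first implies the second.

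Now let $Y\inn J\inn H$ be a subgroup. Call a map $\TTT\colon J\to\GL(U)$ \emph{admissible} if
$$\alpha(h,h')\TTT(h)\TTT(h')=\TTT(hh')\quad\text{and}\quad\TTT(y)=\lambda(y)\Id_U\qquad(h,h'\in J,\ y\in Y).$$

\begin{lemm}\label{Tens}
Let $U$ be a vector space.

{\rm (i)} The linear representations of $XJ$ on $V\te U$ that extend $\LLL\te\Id_U$ correspond bijectively to the admissible maps $\TTT\colon J\to\GL(U)$, with $h\in J$ acting as $\PPP(h)\te\TTT(h)$.

{\rm (ii)} The linear representations of $J$ on $W\te U$ that extend $\MMM\te\Id_U$ correspond bijectively to the same maps $\TTT$, with $h\in J$ acting as $\QQQ(h)\te\TTT(h)$.
\end{lemm}

We first finish the proof of the theorem. Write $V_\TTT$ and $W_\TTT$ for the modules given by the lemma. By \S 1.2, the morphisms $V_\TTT\to V_{\TTT'}$ are the $\Id_V\te f$ such that $f\TTT(h)=\TTT'(h)f$ for all $h\in J$, and the submodules of $V_\TTT$ are the $V\te U_0$ with $U_0$ stable under $\TTT(J)$. The same holds with $W$ in place of $V$. Hence $V_\TTT$ is simple if and only if $W_\TTT$ is, and $V_\TTT\cong V_{\TTT'}$ if and only if $W_\TTT\cong W_{\TTT'}$. By (C1) and the lemma, every element of $\IBr(XJ|\chi)$ is afforded by some $V_\TTT$, and every element of $\IBr(J|\psi)$ by some $W_\TTT$. We thus get a bijection $\sigma_J\colon\IBr(XJ|\chi)\to\IBr(J|\psi)$ by setting
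\begin{equation}\label{Sig}
\sigma_J([V_\TTT])=[W_\TTT].
\end{equation}
Its additive extension satisfies (\ref{Sig}) for every admissible $\TTT$, because a maximal chain of $\TTT(J)$-stable subspaces of $U$ gives composition series of $V_\TTT$ and $W_\TTT$ with corresponding factors.

For $Y\inn I\inn J$, restricting $V_\TTT$ to $XI$ and $W_\TTT$ to $I$ replaces $\TTT$ with $\TTT|_I$ on both sides. Tensoring with a linear representation $\BBB$ of $XJ/X=J/Y$ replaces $\TTT$ with $\TTT\te\BBB$ on both sides. By (\ref{Sig}), the $\sigma_J$ therefore form an isomorphism of triples. Finally, (C2) and $\sigma_H$ give
$$|\IBr(G|\chi)|=|\IBr(XH|\chi)|=|\IBr(H|\psi)|=|\IBr(\No G(Y)|\psi)|,$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Tens}]
(i) We have $X\cap J=Y$. By \S 1.1, a map $\RRR\colon J\to\GL(V\te U)$ combines with $\LLL\te\Id_U$ into a linear representation of $XJ$ if and only if, for all $x\in X$, $y\in Y$ and $h,h'\in J$,

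\smallskip

(a) $\RRR(h)(\LLL(x)\te\Id_U)=(\LLL({}^hx)\te\Id_U)\RRR(h)$,

(b) $\RRR(h)\RRR(h')=\RRR(hh')$,

(c) $\RRR(y)=\LLL(y)\te\Id_U$.

\smallskip

\noindent By (\ref{Conj}), condition (a) says that $(\PPP(h)\te\Id_U)^{-1}\RRR(h)$ commutes with the action of $X$. By Schur's lemma, this means that $\RRR(h)=\PPP(h)\te\TTT(h)$ for a unique $\TTT(h)\in\GL(U)$. Then (b) reads $\alpha(h,h')\TTT(h)\TTT(h')=\TTT(hh')$, and by (\ref{Scal}) condition (c) reads $\TTT(y)=\lambda(y)\Id_U$.

(ii) Replace $X,V,\LLL,\PPP$ with $Y,W,\MMM,\QQQ$ in the above, using the second equalities in (\ref{Scal}) and (\ref{Conj}). Here $YJ=J$, while $\alpha$ and $\lambda|_Y$ are unchanged.
\end{proof}

\begin{rema}
The proof uses neither $Z\inn\Ze G$ nor $\No G(Y)_\chi=\No G(Y)_\psi$, so these two hypotheses can be dropped from Theorem~\ref{MainT}.
\end{rema}

\section{Conjugation and centralizers.}

Later reduction theorems ask more of an isomorphism of triples. It should commute with conjugation, in which case it is called \emph{strong}, and it should preserve the constituents of restrictions to the centralizer of $X$ (see [SV]~\S 3). Both properties can be read off (\ref{Sig}). The notation is that of the preceding proof. Note that $\Ce G(X)\inn H$.

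\begin{prop}\label{Strong}
Let $Y\inn J\inn H$ be a subgroup and let $\theta\in\IBr(XJ|\chi)$.

{\rm (i)} For all $g\in H$, one has $\sigma_{{}^gJ}({}^g\theta)={}^g\sigma_J(\theta)$.

{\rm (ii)} The restrictions to $\Ce J(X)$ of modules affording $\theta$ and $\sigma_J(\theta)$ are direct sums of $\dim V$, resp. $\dim W$, copies of one and the same module.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{Strong}]
Write $\theta=[V_\TTT]$ with $\TTT\colon J\to\GL(U)$ admissible.

(i) Define $\TTT'$ on ${}^gJ$ by $\TTT'({}^gh)=\alpha(g,h)\alpha({}^gh,g)^{-1}\TTT(h)$. Conjugation by $\PPP(g)\te\Id_U$ sends $\LLL(x)\te\Id_U$ to $\LLL({}^gx)\te\Id_U$ by (\ref{Conj}), and it sends $\PPP(h)\te\TTT(h)$ to $\PPP({}^gh)\te\TTT'({}^gh)$. By Lemma~\ref{Tens}, $\TTT'$ is admissible and ${}^g(V_\TTT)\cong V_{\TTT'}$. Conjugation by $\QQQ(g)\te\Id_U$ gives ${}^g(W_\TTT)\cong W_{\TTT'}$ in the same way.

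(ii) If $c\in\Ce J(X)$, then $\bar c=1$. So $c$ acts as $\Id_V\te\TTT(c)$ on $V_\TTT$ and as $\Id_W\te\TTT(c)$ on $W_\TTT$.
\end{proof}

\section*{References.}

[Al] J.L. Alperin, Weights for finite groups, \textsl{Proc. Sympos. Pure Math.}, \textbf{47} I (1987), 369--379.

[Ca] M. Cabanes, Two remarks on the reduction of Alperin's weight conjecture, arXiv:1212.1917 (2012).

[Cl] A.H. Clifford, Representations induced in an invariant subgroup, \textsl{Ann. of Math.}, \textbf{38} (1937), 533--550.

[FLZ] Z. Feng, Z. Li and J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type $\mathsf A$, arXiv:2104.02539 (2021).

[IMN] I.M. Isaacs, G. Malle and G. Navarro, A reduction theorem for the McKay conjecture, \textsl{Invent. Math.}, \textbf{170} (2007), 33--101.

[MM] A. Marcus and V.-A. Minu\c{t}\u{a}, Character triples and equivalences over a group graded $G$-algebra, arXiv:1912.05666 (2019).

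[NgTs] H. Nagao and Y. Tsushima, \textit{Representations of Finite Groups}, Academic Press, Boston, 1989.

[Nv1] G. Navarro, \textit{Characters and Blocks of Finite Groups}, Cambridge University Press, Cambridge, 1998.

[Nv2] G. Navarro, \textit{Character Theory and the McKay Conjecture}, Cambridge University Press, Cambridge, 2018.

[NvS] G. Navarro and B. Sp\"ath, On Brauer's height zero conjecture, \textsl{J. Eur. Math. Soc.}, \textbf{16} (2014), 695--747.

[NvTi] G. Navarro and P.H. Tiep, A reduction theorem for the Alperin weight conjecture, \textsl{Invent. Math.}, \textbf{184} (2011), 529--565.

[S1] B. Sp\"ath, Inductive McKay condition in defining characteristic, \textsl{Bull. London Math. Soc.}, \textbf{44} (2012), 426--438.

[S2] B. Sp\"ath, A reduction theorem for the Alperin-McKay conjecture, \textsl{J. reine angew. Math.}, \textbf{680} (2013), 153--189.

[S3] B. Sp\"ath, A reduction theorem for Dade's projective conjecture, \textsl{J. Eur. Math. Soc.}, \textbf{19} (2017), 1071--1126.

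[SV] B. Sp\"ath and C. Vallejo Rodr\'{\i}guez, Brauer characters and coprime action, \textsl{J. Algebra}, \textbf{457} (2016), 276--311.

\end{document}
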